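\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\DeclareMathOperator{\E}{\mathbb E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\calR}{\mathcal R}
\newcommand{\dd}{\,\mathsf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\LP}{\mathsf{LP}_{\mathsf{interval}}}

\begin{document}

\title{A $(1.79+\epsilon)$-Approximation for Unrelated Machine Scheduling with Release Times via Pooled Offsets and Evictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study non-preemptive scheduling on unrelated machines with release times under the total weighted completion time objective, $R|r_{ij}|\sum_j w_jC_j$. The best known approximation ratio is $1.8786$, due to Im and Li (FOCS 2016). We improve it to $1.79+\epsilon$ using the same linear program. Our rounding has two new parts. One is a Markov chain that creates strong negative correlation along a conflict graph that need not split into disjoint groups. The other lets jobs trade delay through a common pool, so that offset distributions adapt to the fractional solution.

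We also show that assigning jobs independently can lose a factor of more than $1.756$, even if every machine is then scheduled optimally. The previous lower bound was $e/(e-1)\approx1.582$.
\end{abstract}

\section{Introduction}

In unrelated machine scheduling we are given a set $J$ of $n$ jobs and a set $M$ of machines. Job $j$ has a weight $w_j\ge0$. On machine $i$ it has an integer size $p_{i,j}\ge1$ and an integer release time $r_{i,j}\ge0$. Each job must run without interruption on one machine, starting no earlier than its release time there, and a machine runs one job at a time. The goal is to minimize $\sum_jw_jC_j$, where $C_j$ is the time at which $j$ completes. This problem, written $R|r_{ij}|\sum_jw_jC_j$, is APX-hard \cite{HSW}.

Schulz and Skutella \cite{SS} obtained a $(2+\epsilon)$-approximation, and Skutella \cite{Sk} a $2$-approximation. Im and Li \cite{IL16} answered a question of Schuurman and Woeginger \cite{SW} by reaching $1.8786$. The special case without release times has since been improved many times through dependent rounding. To our knowledge, no ratio below $1.8786$ has been published for the general problem.

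\subsection{Our Results}

\begin{theorem}[Section~\ref{sec:main}]\label{thm:main}
For every $\epsilon>0$, there is a randomized polynomial-time $(1.79+\epsilon)$-approximation for $R|r_{ij}|\sum_jw_jC_j$.
\end{theorem}

We round the time-indexed relaxation $\LP$ of \cite{IL16} and lose a factor of at most $1.79$ in expectation. Hence $1.79$ also bounds the integrality gaps of $\LP$ and of the stronger configuration LP of \cite{SvW}. The analysis treats each machine--job pair separately, so weights may depend on the machine as well.

The algorithms of \cite{SS,Sk,IL16} all use \emph{independent rounding}: each job independently picks a machine according to the fractional solution. Im and Li showed that the ratio of this method, with optimal scheduling on each machine, lies between $e/(e-1)$ and $1.8786$. We rule out the lower end of this range.

\begin{theorem}[Appendix~\ref{sec:lb}]\label{thm:lb}
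(a) There is an instance and a convex combination of optimal schedules for which independent rounding has expected cost more than $1.756$ times the optimum, however the machines are scheduled afterwards.
(b) The integrality gap of $\LP$ is at least $e/(e-1)$, even on one machine.
\end{theorem}

Thus the integrality gap of $\LP$ lies in $[e/(e-1),1.79]$. We do not determine its exact value.

\subsection{Our Techniques}

As in \cite{SS,IL16}, a job picks a machine and a start time $s$ from the LP solution, and adds a random offset to get an \emph{entry time} $\tau$. Each machine serves its jobs in order of entry. The offsets will ensure that a job entering at time $\tau$ waits at most $c\tau$ in expectation, where $c=0.79$. This suffices for a job whose size $p$ is negligible. In general the offset is about $p/2$, and the resulting bound $(1+c)\tau+p$ exceeds the target $(1+c)(s+p)$ in expectation. We must therefore cut the delay caused by jobs that enter between $s$ and $\tau$.

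Say that two jobs \emph{conflict} if each enters during the LP interval of the other. We make conflicts rarer than under independent rounding. This is strong negative correlation in the sense of Bansal, Srinivasan and Svensson \cite{BSS}. However, their scheme and its successors act on disjoint groups of jobs, whereas conflict is not a transitive relation. We instead run a Markov chain in which jobs resample their choices, and a job arriving on a machine may evict one conflicting job. The chain preserves all marginals. That such exchanges cannot increase a supermodular cost is a principle taken from pipage and swap rounding \cite{AS,GKPS,CVZ}.

Evictions do not help against a job that the LP places almost entirely on one machine, or against a job whose LP interval has already ended. We let these jobs donate part of their delay budget to a pool, which makes the others enter earlier. Special treatment of jobs with a large fraction on one machine already appears in \cite{IS,IL23}. The differential equation behind our offsets is a variant of the equation $F'=\mathrm{const}+F$ satisfied by the single-machine distribution of Chekuri et al.\ \cite{CMNS}.

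\subsection{Other Related Work}

Without release times, the ratio $3/2$ was first beaten in \cite{BSS}. Further progress was made in \cite{Li20,IS,IL23,Ha,HLRV}. For machine-independent weights, Li \cite{Li25} obtained $1.36+\epsilon$, and Tong and Xu \cite{TX} obtained $1.3168+\epsilon$. With release times, approximation schemes are known for identical machines and for a fixed number of unrelated machines \cite{Af}.

\section{Non-Preemptive Scheduling}\label{sec:main}

We first recall the LP. A \emph{rectangle} is a triple $R=(i,j,s)$ with an integer $s\ge r_{i,j}$. Write $s_R=s$, $p_R=p_{i,j}$ and $I_R=[s_R,s_R+p_R)$. Let $\calR_i$ be the set of rectangles on machine $i$, and let $\calR_{i,j}\subseteq\calR_i$ be those of job $j$.
\begin{equation}
\min\quad\sum_{i,j}\sum_{R\in\calR_{i,j}}w_j\,y_R\,(s_R+p_R)\tag{$\LP$}
\end{equation}
\begin{alignat}{2}
\text{s.t.}\qquad\sum_i\sum_{R\in\calR_{i,j}}y_R&=1&\qquad&\forall j,\label{eq:job}\\
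\sum_{R\in\calR_i:\,t\in I_R}y_R&\le1&&\forall i,\ t\ge0,\label{eq:cap}\\
y_R&\ge0&&\forall R.\nonumber
\end{alignat}
A feasible solution with polynomial support and value at most $(1+\epsilon)$ times the optimal schedule cost can be found in polynomial time \cite[Appendix C]{IL16}. That argument only postpones jobs, so it also covers machine-dependent release times. Fix such a solution and discard the rectangles with $y_R=0$. Put $x_{i,j}=\sum_{R\in\calR_{i,j}}y_R$, and write $x_R=x_{i,j}$ for $R\in\calR_{i,j}$.

Throughout, $b(u)=1-e^{-u}$, $\beta=b(1)>0.632$, and
\[
c=0.79,\quad\alpha=1+c,\quad\delta=0.123,\quad\kappa=c-\delta=0.667,\quad\gamma=0.315,\quad\mu=1.6.
\]
We also use two convex functions of $a>0$,
\[
\Lambda(a)=\int_0^1\frac{\mathsf du}{a+b(u)},\qquad\theta(a)=\int_0^1\frac{1-u}{a+b(u)}\dd u.
\]
Appendix~\ref{sec:calc} verifies that
\begin{equation}\label{eq:num}
\Lambda(c)\le0.888,\qquad0.999\le\Lambda(\kappa)\le1,\qquad\theta(c)\le0.4876,\qquad\theta(\kappa)\le0.5561.
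\end{equation}

\paragraph{Offsets.}
Fix a machine $i$. For $R\in\calR_i$ let
\[
\chi_R=x_R(7-x_R)/6\in[0,1],\qquad a_R=c-\delta\chi_R,\qquad\lambda_R=0.9+0.1\chi_R.
\]
The \emph{head} of $R$ is $[s_R,s_R+\lambda_Rp_R)$, and its \emph{tail} is the rest of $I_R$. The \emph{donation} $d_R(t)$ equals $\delta\chi_R$ on the head and $\delta\chi_R+10\delta$ on the tail. So $d_R$ is non-decreasing on $I_R$ and has average value $\delta$. The \emph{pool} of the machine is
\begin{equation}\label{eq:pool}
z(t)=\delta+\sum_{R\in\calR_i:\,t\in I_R}y_R\,(d_R(t)-\delta),
\end{equation}
which is non-negative by \eqref{eq:cap}. We define a distribution function $F_R$ as follows. It is $0$ up to time $s_R$, then grows according to
\begin{equation}\label{eq:ode}
p_RF_R'(t)=a_R+z(t)+b(F_R(t)),
\end{equation}
and stays at $1$ once it gets there. Growing from $0$ to $1$ takes time at most $p_R\Lambda(a_R)$. Since $a_R=(1-\chi_R)c+\chi_R\kappa$, convexity and \eqref{eq:num} give $\Lambda(a_R)\le\lambda_R$. Hence $F_R$ reaches $1$ by the end of the head.

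\paragraph{Rounding.}
A \emph{placement} is a pair $\omega=(R,\tau)$ with entry time $\tau\in I_R$. It inherits the job, the machine, and the values $p_\omega,x_\omega$ of $R$. Let $\nu$ be the measure on placements that gives $R$ mass $y_R$ and distributes its entry time according to $F_R$. By \eqref{eq:job}, the restriction $\nu_j$ of $\nu$ to job $j$ is a probability measure.

A \emph{state} $Z=(Z_j)_{j\in J}$ specifies a placement for every job. In the schedule of $Z$, each machine runs its jobs in order of entry time, with ties broken by job index. Each job starts as early as possible, but not before its entry time. This schedule is feasible, and we denote its cost by $\Phi(Z)$.

\begin{definition}
Placements $\omega=(R,\tau)$ and $\omega'=(R',\tau')$ of different jobs on the same machine \emph{conflict} if $\tau\in I_{R'}$ and $\tau'\in I_R$. If $\omega'$ is the one served first and $j$ is the job of $\omega$, we set $q(\omega,\omega')=q(\omega',\omega)=w_j(\tau'+p_{R'}-\tau)$, which is non-negative. For all other pairs $q=0$.
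\end{definition}

The algorithm draws a state $Z^0$ by sampling $Z^0_j\sim\nu_j$ independently. It then runs $3n$ steps of the Markov chain of Section~\ref{sec:chain}, and outputs the schedule of the final state. That section proves the following.

\begin{theorem}\label{thm:chain}
$\displaystyle\E\Phi(Z^{3n})\le\E\Phi(Z^0)-\frac\gamma2\iint(1-x_\omega)(1-x_{\omega'})\,q(\omega,\omega')\dd\nu(\omega)\dd\nu(\omega')$.
\end{theorem}

\subsection{Analysis}

Fix a machine $i$. For $R\in\calR_i$ define its \emph{budget} and its \emph{usage} up to time $t$ by
\[
B_R(t)=\int_{I_R\cap[0,t]}\big(c-d_R(v)+z(v)\big)\dd v,\qquad
U_R(t)=p_RF_R(t)-\int_{I_R\cap[0,t]}b(F_R(v))\dd v.
\]
Let $N_R=B_R-U_R$ be the unused budget. By \eqref{eq:ode}, $N_R=0$ until $F_R$ reaches $1$. On the rest of $I_R$ we have $N_R'=c-d_R+z+\beta$. This is at least $\kappa+\beta>1$ on the head, and at least $c+\beta-11\delta>0$ on the tail. In particular $N_R\ge0$.

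\begin{claim}\label{cl:budget}
$\sum_{R\in\calR_i}y_RB_R(t)\le ct$ for all $t\ge0$.
\end{claim}
\begin{proof}
Let $h\le1$ be the left side of \eqref{eq:cap} at time $t$. By \eqref{eq:pool}, the derivative of the sum is $ch-(z-\delta+\delta h)+zh=c-(1-h)(\kappa+z)\le c$.
\end{proof}

The next lemma uses the decomposition of a completion time into work and idle time from \cite{IL16}, together with their exponential bound on the probability of idleness.

\begin{lemma}\label{lem:indep}
Let $R\in\calR_{i,j}$. In the schedule of $Z^0$,
\[
\E\big[C_j\mid Z^0_j=(R,\tau)\big]\le\alpha\tau+p_R-\sum_{S\in\calR_i\setminus\calR_{i,j}}y_SN_S(\tau)-\sum_{S\in\calR_{i,j}}y_SB_S(\tau).
\]
\end{lemma}
\begin{proof}
All sums in this proof range over $S\in\calR_i\setminus\calR_{i,j}$. The time $C_j$ is $p_R$, plus the total size of the jobs served before $j$, plus the idle time in $[0,\tau]$. The second term has expectation $\sum_Sy_Sp_SF_S(\tau)$.

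The machine is busy at $t<\tau$ if another job has a placement $(S,\tau')$ with $t\in I_S$ and $\tau'\le t$, because that job has entered and cannot have finished. By independence, and then by Jensen's inequality and \eqref{eq:cap}, time $t$ is idle with probability at most
\[
\exp\Big(-\sum_{S:\,t\in I_S}y_SF_S(t)\Big)\le1-\sum_{S:\,t\in I_S}y_S\,b(F_S(t)).
\]
So the conditional expectation is at most $p_R+\tau+\sum_Sy_SU_S(\tau)$. Now substitute $U_S=B_S-N_S$ and apply Claim~\ref{cl:budget}.
\end{proof}

\paragraph{The Contribution of One Rectangle.}
For $t_0\le t$ define
\[
D_R(t_0,t)=\int_{I_R\cap[t_0,t]}(d_R(v)-\delta)\dd v,\qquad
Q_R(t_0,t)=\one[t\in I_R]\int_{t_0}^t(v+p_R-t)\dd F_R(v).
\]
Consider another job whose LP interval starts at $t_0$ and which enters at $t$. Then $Q_R(t_0,t)$ measures the delay that conflicts with $R$ cause to this job. The key lemma says that any shortfall in the donation of $R$ is covered by evictions or by unused budget.

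\begin{lemma}\label{lem:local}
$\mu D_R(t_0,t)+\gamma(1-x_R)Q_R(t_0,t)+N_R(t)\ge0$ for all $t_0\le t$.
\end{lemma}
\begin{proof}
Drop the subscript $R$, and shift and scale time so that $I_R=[0,1)$. The last two terms are non-negative. If $t<0$ then $D=0$. If $t\ge1$ then $D\ge0$, since $d$ is non-decreasing with average $\delta$. So let $t\in I_R$, and assume without loss of generality that $t_0\ge0$. Let $t^*\le\lambda$ be the time at which $F$ reaches $1$.

We first show that $g(v):=b(F(v))\ge\beta v$ on $[0,t^*]$. By \eqref{eq:ode}, $g'=(1-g)F'\ge(1-g)(\kappa+g)$. Hence $v\le g(v)H(g(v))$, where $H(g)$ is the average of $1/((1-u)(\kappa+u))$ over $u\in[0,g]$. This integrand is convex, and therefore so is $H$. Both $H(0)=1/\kappa$ and $H(\beta)=\Lambda(\kappa)/\beta$ are at most $1/\beta$. So $H\le1/\beta$ on $[0,\beta]$, as required.

Suppose that $t\le t^*$, and put $\ell=t-t_0\le\lambda$. Then $D=-\delta(1-\chi)\ell$ and
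\[
Q\ge\int_0^\ell(1-\ell+v)(a+\beta v)\dd v=\ell\Big[a\Big(1-\frac\ell2\Big)+\beta\Big(\frac\ell2-\frac{\ell^2}6\Big)\Big].
\]
As $a>\beta$, the bracket decreases in $\ell$. Its value at $\ell=\lambda$ is at least
\[
(0.79-0.123\chi)(0.55-0.05\chi)+0.632\Big(0.315+0.02\chi-\frac{\chi^2}{600}\Big)\ge0.633-0.095\chi.
\]
Since $\chi\le7x/6$, this is at least $0.625(1-x/6)$. Moreover $(1-x)(1-x/6)=1-\chi$, and $0.625\gamma>0.1968=\mu\delta$. Thus $\gamma(1-x)Q\ge\mu\delta(1-\chi)\ell=-\mu D$.

Finally suppose that $t>t^*$. The inequality holds at time $\max\{t_0,t^*\}$, and from then on $\partial Q/\partial t\ge-1$. So the derivative of the left side in $t$ is at least $-\mu\delta-\gamma+1>0$ on the head, and at least $9\mu\delta-\gamma>0$ on the tail.
\end{proof}

A job cannot evict itself, but it does not delay itself either. For a job's own rectangles we use the following bound instead.

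\begin{lemma}\label{lem:own}
$B_R(t)-\mu\delta\,|I_R\cap[0,t]|\ge0.46\,p_RF_R(t)$ for all $t\ge0$.
\end{lemma}
\begin{proof}
Since $d_R$ is non-decreasing with average $\delta$, we have $B_R(t)\ge\kappa|I_R\cap[0,t]|$. As $\mu\delta/\kappa<0.3$, the left side is at least $0.7B_R(t)$. It thus suffices to show that $B_R\ge0.666\,p_RF_R$.

Until $F_R$ reaches $1$, Eq.~\eqref{eq:ode} and $a_R+z\ge\kappa$ give
\[
B_R(t)\ge p_R\int_0^{F_R(t)}\frac{\kappa}{\kappa+b(u)}\dd u\ge\kappa\Lambda(\kappa)\,p_RF_R(t)\ge0.666\,p_RF_R(t),
\]
where the second step uses that the integrand decreases. On the rest of the head, $B_R$ increases. From the start of the tail onwards, we use $B_R(t)\ge\int_{I_R\cap[0,t]}(c-d_R)$. This integral is linear on the tail and constant afterwards, with end values $a_R\lambda_Rp_R$ and $\kappa p_R$. Finally $a_R\lambda_R\ge\kappa$, because the product is concave in $\chi_R$ and equals $0.711$ and $\kappa$ at $\chi_R=0$ and $1$.
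\end{proof}

\paragraph{The Effect of the Pool.}
We next quantify how much a large pool shortens an offset.

\begin{lemma}\label{lem:pool}
If $\tau$ is drawn from $F_R$, then
\[
\alpha\E[\tau-s_R]+(1-x_R)\,\mu\E\Big[\one[F_R(\tau)\le0.925]\int_{s_R}^\tau(z(t)-\delta)\dd t\Big]\le(c+0.23x_R)\,p_R.
\]
\end{lemma}
\begin{proof}
Drop the subscript $R$. Let $\psi(u)=\mu\max\{0.925-u,0\}$. Appendix~\ref{sec:calc} shows that
\begin{equation}\label{eq:psi}
\psi(u)\,(c+\delta+b(u))\le\alpha(1-u)\qquad\text{for }u\in[0,1].
\end{equation}
Consequently, as $a\le c$,
\[
\Psi(u):=\frac{\alpha(1-u)-(1-x)\delta\psi(u)}{a+b(u)}\ge(1-x)\psi(u).
\]
Substituting $u=F(t)$, and using \eqref{eq:ode}, $\Psi(1)=0$ and $z\ge0$, we get
\[
p\int_0^1\Psi(u)\dd u=\int_s^\infty\Psi(F)\,(a+b(F)+z)\dd t\ge\alpha\int_s^\infty(1-F)\dd t+(1-x)\int_s^\infty\psi(F)\,(z-\delta)\dd t.
\]
Since $\psi(F(t))=\mu\Pr[\tau>t,\ F(\tau)\le0.925]$, the last expression is the left side of the lemma.

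It remains to bound $\int_0^1\Psi$. We use the convexity of $\theta$, then $a\le c$, and then $\psi(u)\ge1.6(1-u)-0.12$:
\[
\int_0^1\Psi(u)\dd u\le\alpha\big((1-\chi)\theta(c)+\chi\theta(\kappa)\big)-(1-x)\delta\big(1.6\,\theta(c)-0.12\,\Lambda(c)\big).
\]
The coefficient of $\theta(c)$ is $(1-x)(\alpha(1-x/6)-1.6\delta)\ge0$, so we may insert the upper bounds \eqref{eq:num}. With $\chi\le7x/6$, the result is
\[
1.79(0.4876+0.0685\chi)-0.123\cdot0.6736\,(1-x)\le0.78996+0.226x\le c+0.23x.\qedhere
\]
\end{proof}

\paragraph{Wrapping Up.}
We now prove Theorem~\ref{thm:main}. Fix $i$ and $j$, and write $x=x_{i,j}$ and $p=p_{i,j}$. For a placement $\omega=(R,\tau)$ with $R\in\calR_{i,j}$, let
\[
K(\omega)=\E[C_j\mid Z^0_j=\omega]-\gamma(1-x)\sum_{S\in\calR_i\setminus\calR_{i,j}}y_S(1-x_S)Q_S(s_R,\tau),
\]
where $C_j$ refers to the schedule of $Z^0$. The double integral in Theorem~\ref{thm:chain} counts each conflicting pair twice. Crediting each pair to its later member gives
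\begin{equation}\label{eq:K}
\E\Phi(Z^{3n})\le\sum_jw_j\int K(\omega)\dd\nu_j(\omega).
\end{equation}
Define
\[
G(\omega)=\sum_{S\in\calR_i\setminus\calR_{i,j}}y_S\big(N_S(\tau)+\gamma(1-x_S)Q_S(s_R,\tau)\big)+\mu\delta\sum_{S\in\calR_{i,j}}y_S\,|I_S\cap[0,\tau]|.
\]
All terms of $G$ are non-negative, so Lemmas~\ref{lem:indep} and~\ref{lem:own} yield
\begin{equation}\label{eq:KG}
K(\omega)\le\alpha\tau+p-(1-x)G(\omega)-0.46\,p\sum_{S\in\calR_{i,j}}y_SF_S(\tau).
\end{equation}
Apply Lemma~\ref{lem:local} to the first sum in $G$, and $d_S\ge0$ to the second. By \eqref{eq:pool},
\[
-G(\omega)\le\mu\sum_{S\in\calR_i}y_SD_S(s_R,\tau)=\mu\int_{s_R}^\tau(z(t)-\delta)\dd t.
\]
Since also $-G\le0$, this inequality stays true when its right side is multiplied by $\one[F_R(\tau)\le0.925]$. Hence, by Lemma~\ref{lem:pool}, the first three terms of \eqref{eq:KG} have expectation at most $\alpha(s_R+p)+0.23xp$ over $\tau\sim F_R$. For the last term, symmetry gives $\sum_{R,S\in\calR_{i,j}}y_Ry_S\int F_S\dd F_R=x^2/2$. Therefore
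\[
\sum_{R\in\calR_{i,j}}y_R\int K(R,\tau)\dd F_R(\tau)\le\alpha\sum_{R\in\calR_{i,j}}y_R(s_R+p)+0.23x^2p-0.23x^2p.
\]
By \eqref{eq:K}, the expected cost of the output is at most $\alpha=1.79$ times the LP value. Together with the running time discussion in Appendix~\ref{sec:time}, this proves Theorem~\ref{thm:main}.

\section{Rounding by Evictions}\label{sec:chain}

Here we define the Markov chain and prove Theorem~\ref{thm:chain}. We may assume $n\ge2$. For a placement $\omega$ of job $j$, let $Z[\omega]$ be the state $Z$ with $Z_j$ replaced by $\omega$. We define $Z[\omega,\omega']$ likewise for placements of two different jobs.

\paragraph{Algorithm.}
Let $Z$ be a state and $\omega$ a placement of job $j$ on machine $i$. Suppose that $Z_j$ is not on $i$ and that some $Z_k$ conflicts with $\omega$. The \emph{target} of $\omega$ is then the job $k$ that maximizes $(1-x_{i,k})\,q(\omega,Z_k)$ among these conflicting jobs, with ties broken by index. Otherwise $\omega$ has no target. A pair $(\omega,\omega')$ is \emph{valid} if $\omega'$ is a placement of the target of $\omega$ on a machine other than $i$.

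One step of the chain performs one of the following, each with probability $1/2$.
\begin{itemize}
\item[(A)] Pick a uniformly random job $k$ and draw $\omega'\sim\nu_k$. Consider the rectangles on the machine of $Z_k$ whose intervals contain the entry time of $Z_k$. Select one of them, $R$ with probability $y_R$, or none with the remaining probability; this is possible by \eqref{eq:cap}. If $R$ is selected, draw $\tau\sim F_R$ and put $\omega=(R,\tau)$. If this yields a valid pair $(\omega,\omega')$, move to $Z[\omega,\omega']$. Otherwise move to $Z[\omega']$.
\item[(B)] Pick a uniformly random job $j$ and draw $\omega\sim\nu_j$. If $\omega$ has a target $k$, draw $\omega'\sim\nu_k$. If this yields a valid pair $(\omega,\omega')$, stay at $Z$. Otherwise move to $Z[\omega]$.
\end{itemize}
Let $Z^t$ denote the state after $t$ steps.

\subsection{Analysis}

Let $P$ be the transition operator of the chain. Let $P_0$ be the operator that picks a uniformly random job $j$ and resamples it from $\nu_j$. For a bounded function $g$ of the state, put
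\[
\Delta g(Z;\omega,\omega')=g(Z[\omega,\omega'])-g(Z[\omega])-g(Z[\omega'])+g(Z).
\]
Moves (A) and (B) differ from a step of $P_0$ only on valid pairs. There (A) replaces $Z[\omega']$ by $Z[\omega,\omega']$, and (B) replaces $Z[\omega]$ by $Z$. Each of them produces valid pairs according to the measure $\frac1n\,\nu\times\nu$. For (A), this holds because the rectangle of $\omega$ always contains the entry time of its target. Thus
\begin{equation}\label{eq:gen}
(P-P_0)g(Z)=\frac1{2n}\iint_{\text{valid}}\Delta g(Z;\omega,\omega')\dd\nu(\omega)\dd\nu(\omega').
\end{equation}
The law of $Z^0$ is invariant under $P_0$, so telescoping gives
\begin{equation}\label{eq:tele}
\E g(Z^T)-\E g(Z^0)=\sum_{t=0}^{T-1}\E\big[(P-P_0)P_0^{T-1-t}g(Z^t)\big].
\end{equation}

Call $(Z;\omega,\omega')$ an \emph{exchange} if $\omega$ and $\omega'$ are placements of jobs $j$ and $k$ such that, for some machine $i$, $\omega$ and $Z_k$ are on $i$ while $Z_j$ and $\omega'$ are not. Every valid pair gives an exchange. Call $g$ \emph{supermodular} if it is a sum over machines of supermodular functions of the set of placements on the machine.

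\begin{lemma}\label{lem:super}
Let $(Z;\omega,\omega')$ be an exchange and let $t\ge0$. If $g$ is supermodular, then $\Delta(P_0^tg)\le0$. Moreover, $\Delta(P_0^t\Phi)\le-(1-2/n)^t\,q(\omega,Z_k)$.
\end{lemma}
\begin{proof}
First let $t=0$. A machine affected by at most one of the two moves contributes $0$ to $\Delta g$. On a machine affected by both, one move adds a placement and the other removes one. Its contribution is then non-positive by supermodularity.

Now consider $\Phi$. For a placement $\sigma$ and a time $u$, let $Y_u$ be the set of placements that precede $\sigma$ in the service order and enter at time $u$ or later. If $\sigma$ shares its machine with the set $A$, it starts at time
\[
f_\sigma(A)=\max_{0\le u\le\tau_\sigma}\big(u+p(A\cap Y_u)\big),
\]
where $\tau_\sigma$ is its entry time and $p(\cdot)$ denotes total size. The function $f_\sigma$ is non-decreasing. It is also supermodular. Indeed, if $u\le u'$ attain the maxima for $A$ and $A'$, then $Y_u\supseteq Y_{u'}$, and so
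\[
p(A\cap Y_u)+p(A'\cap Y_{u'})\le p((A\cup A')\cap Y_u)+p(A\cap A'\cap Y_{u'}).
\]
It follows that each term $\one[\sigma\in A]\,w_\sigma(p_\sigma+f_\sigma(A))$ of the cost is supermodular, where $w_\sigma$ is the weight of the job of $\sigma$. Hence every term contributes at most $0$ to $\Delta\Phi$.

Suppose that $\omega$ and $Z_k$ conflict. Let $\sigma$ be the later of the two and $\sigma'$ the earlier. The term of $\sigma$ contributes $-w_\sigma(f_\sigma(A\cup\{\sigma'\})-f_\sigma(A))$, where $A$ consists of the remaining placements on the machine. By supermodularity this is at most $-w_\sigma(f_\sigma(\{\sigma'\})-f_\sigma(\emptyset))=-q(\omega,Z_k)$.

For $t>0$, apply the same $t$ resamplings to all four states. If $j$ or $k$ is resampled, the four terms cancel. Otherwise, which happens with probability $(1-2/n)^t$, we obtain an exchange with the same $\omega$ and $Z_k$, and the case $t=0$ applies.
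\end{proof}

It remains to show that good targets are available at every step.

\begin{lemma}\label{lem:target}
Let $\omega$ be a placement of job $j$ on machine $i$. For every $t\ge0$,
\[
\E\Big[\one[Z^t_j\text{ is not on }i]\,\max_k\,(1-x_{i,k})\,q(\omega,Z^t_k)\Big]\ge\beta(1-x_\omega)\int(1-x_\sigma)\,q(\omega,\sigma)\dd\nu(\sigma).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:gen}, \eqref{eq:tele} and Lemma~\ref{lem:super}, $\E g(Z^t)\le\E g(Z^0)$ for every supermodular $g$. Both $\one[Z_j\text{ is on }i]$ and its negative are supermodular, so $Z^t_j$ is on $i$ with probability exactly $x_\omega$.

For $v\ge0$, let $A_v$ be the set of placements $\sigma$ with $(1-x_\sigma)q(\omega,\sigma)>v$. They all conflict with $\omega$, so $\nu(A_v)\le1$ by \eqref{eq:cap}. Consider the event that machine $i$ holds neither job $j$ nor a member of $A_v$. The indicator of avoiding a fixed set is supermodular. So this event is no more likely in $Z^t$ than in $Z^0$, where it has probability at most $(1-x_\omega)e^{-\nu(A_v)}$. Therefore
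\[
\Pr\big[Z^t_j\text{ is not on }i\text{, and some }Z^t_k\in A_v\big]\ge(1-x_\omega)\big(1-e^{-\nu(A_v)}\big)\ge\beta(1-x_\omega)\,\nu(A_v).
\]
Integrating over $v$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Let $\Gamma$ be the double integral in the theorem. If $\omega$ is on machine $i$ and has target $k$, then the placements $\omega'$ that make $(\omega,\omega')$ valid have mass $1-x_{i,k}$. So \eqref{eq:gen}, \eqref{eq:tele} and the two lemmas give
\[
\E\Phi(Z^0)-\E\Phi(Z^{3n})\ge\frac{\beta\Gamma}{2n}\sum_{t=0}^{3n-1}\Big(1-\frac2n\Big)^t\ge\frac{\beta(1-e^{-6})}4\,\Gamma\ge\frac\gamma2\,\Gamma.\qedhere
\]
\end{proof}

\appendix

\section{Lower Bounds}\label{sec:lb}

We prove Theorem~\ref{thm:lb}. As in \cite{GQSSW,IL16}, the instances combine big jobs with a stream of small jobs of exponentially decaying weight. The improvement in part (a) comes from letting several big jobs collide.

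Fix $t_1,\dots,t_h\in(0,1]$ and put $\phi(t)=\sum_ke^{t_k-t}\,\one[t<t_k]$. Direct integration gives, for all $X\ge0$,
\[
W:=\int_0^1t\,\phi(t)\dd t=\sum_k(e^{t_k}-1-t_k),\qquad\int_X^{X+1}(X+1-t)\,\phi(t)\dd t=\sum_k\max\{t_k-X,0\}.
\]
There are $m$ identical machines. Big jobs have size $1$, weight $1$ and release time $0$. For $l=0,\dots,L-1$ there is a small job with size $L^{-2}$, release time $l/L$ and weight $m\phi(l/L)/L$. Scaling time by $L^2$ makes sizes and release times integral.

Suppose that each small job goes to a uniformly random machine, independently, and let $L\to\infty$ with $m$ fixed. By the law of large numbers, the weight of the small jobs on a given machine that are released by time $t$ converges in probability to $\int_0^t\phi$, uniformly in $t$. Suppose the machine also gets $N\ge1$ big jobs, the first of which starts at time $X$. Small jobs released in $(X,X+1)$ then complete after $X+1$. So, up to an error that vanishes uniformly in $X$, the machine's cost is at least
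\begin{equation}\label{eq:lb}
\frac{N(N+1)}2+NX+W+\sum_k\max\{t_k-X,0\}\ \ge\ \frac{N(N+1)}2+W+\sum_{k\le\min\{N,h\}}t_k.
\end{equation}
The right side is also a valid bound when $N=0$.

\paragraph{Part (a).}
Take $m-1$ big jobs and $(t_1,t_2,t_3)=(0.6,0.3,0.1)$. Give each big job its own machine, and put all small jobs on the remaining one. Every job then starts at its release time. So this schedule is optimal, and its cost is at most $m(1+W)+o(1)$. Averaging it over all permutations of the machines gives $x_{i,j}=1/m$ for all $i,j$.

Under independent rounding, $N$ tends to a Poisson variable with mean $1$ as $m\to\infty$, and $\E[N(N+1)/2]\to3/2$. By \eqref{eq:lb}, the ratio in the limit is at least
\[
1+\frac{\frac12+0.6(1-\frac1e)+0.3(1-\frac2e)+0.1(1-\frac5{2e})}{e^{0.6}+e^{0.3}+e^{0.1}-3}\ge1+\frac{0.9665}{1.2772}>1.756.
\]

\paragraph{Part (b).}
Take $m=1$, one big job, $h=1$ and $t_1=1$, so that $W=e-2$. By \eqref{eq:lb}, every schedule costs at least $e-o(1)$. In $\LP$, spread each small job evenly over the $L$ slots following its release. Start the big job at time $0$ with fraction $1-1/L$, and at time $1$ with fraction $1/L$. This solution is feasible and has value $1+W+o(1)=e-1+o(1)$. \qed

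\section{Running Time}\label{sec:time}

On each machine, $z$ is a step function with polynomially many rational pieces. On each piece, \eqref{eq:ode} has a closed-form solution in exponentials and logarithms. While $F_R$ grows, its density lies between $\kappa/p_R$ and $3/p_R$. Hence $F_R^{-1}$ can be evaluated to $\ell$ bits in time polynomial in $\ell$ and the input size.

Draw in advance all entry times that might be needed: a constant number for each step and each rectangle. Apart from scores that are identically zero, the algorithm uses them only to determine the signs of non-constant affine expressions. There are polynomially many such expressions, and their coefficients have polynomial bit length. Since the densities are bounded, polynomially many bits determine all signs, except with a probability that we can make exponentially small. In that case we output any schedule without unnecessary idle time. Its cost is at most exponentially larger than the optimum, so the ratio grows by at most $\epsilon$. Otherwise we output the computed assignment and order, starting each job as early as possible.

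\section{Details of the Calculations}\label{sec:calc}

We have $\Lambda(a)=\frac1{1+a}\ln\frac{(1+a)e-1}a$. This gives $\Lambda(c)=0.8870\ldots$ and $\Lambda(\kappa)=0.9997\ldots$

The integrand $(1-u)/(a+b(u))$ is a product of non-negative, decreasing, convex functions. It is therefore convex, and the trapezoid rule overestimates $\theta(a)$. Its values, rounded up, are as follows.
\begin{center}\footnotesize
\begin{tabular}{c|ccccccccccc}
$u$&0&.1&.2&.3&.4&.5&.6&.7&.8&.9&1\\\hline
$a=c$&1.2659&1.0168&.8237&.6672&.5359&.4225&.3223&.2320&.1492&.0723&0\\
$a=\kappa$&1.4993&1.1809&.9431&.7558&.6020&.4715&.3578&.2564&.1643&.0794&0
\end{tabular}
\end{center}
The trapezoid sums are $0.487535$ and $0.556085$, which proves \eqref{eq:num}.

For \eqref{eq:psi}, put $v=1-u$ and $\rho(v)=1.79/(1.913-e^{v-1})$. We need $1.6v-v\rho(v)\le0.12$. The function $\rho$ is convex on $[0,1]$, with $\rho(0.45)=1.3397\ldots$ and $\rho'(0.45)=0.5785\ldots$ Its tangent at $0.45$ gives $\rho(v)\ge1.079+0.578v$. Hence
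\[
1.6v-v\rho(v)\le0.521v-0.578v^2\le\frac{0.521^2}{4\cdot0.578}<0.12.
\]

\end{document}
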